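\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ico}{\mathcal{I}^{\mathsf{co}}}
\newcommand{\Gen}{\mathit{Gen}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Prem}{\mathit{Pr}}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\cut}{{\upharpoonright}}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\Rule}[2]{\dfrac{#1}{#2}}
\newcommand{\CoRule}[2]{\genfrac{}{}{1.6pt}{0}{#1}{#2}}
\newcommand{\pz}{\mathit{path0}}
\newcommand{\isin}{\mathit{is\_in}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\go}{\mathit{go}}

\title[Approximating coaxioms]{Approximating coaxioms: unconditional characterizations and optimal bounds}
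\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interpretation of an inference system with coaxioms is known to be characterized by growing sequences of well-founded proof trees, provided that the number of premises in a rule is bounded.
We prove this characterization for all inference systems, and show that the trees need not even extend one another.
We then determine what remains true when the trees are unrelated.
For finitely many meta-rules over possibly infinite terms, one numerical bound shared by the trees is enough.
Without it, the optimal number of levels of approximation is $\omega_1$, and it is $\omega+1$ if the rules may be redesigned.
These systems define exactly the $\Sigma^1_1$ relations.
Finally, corules generate more fixed points of given meta-rules than coaxioms do, but they can always be replaced by one coaxiom on a fresh judgement.
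\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A definition by inference rules has two classical readings: induction accepts only well-founded derivations, while coinduction accepts all of them.
Many judgements about infinite data need something in between.
\emph{Coaxioms}, proposed by Ancona, Dagnino and Zucca~\cite{ADZ17} and developed by Dagnino~\cite{Dag19}, serve this purpose.
An infinite derivation is accepted when each of its nodes also has a well-founded derivation in which coaxioms count as axioms.

A central result of~\cite{Dag19} is that this semantics can be described without infinite derivations.
An \emph{approximated proof tree of level $n$} is a well-founded derivation using coaxioms only at depth $n$ or more.
A judgement is derivable if and only if it has such a tree $t_n$ for every $n$, subject to any one of the following provisos:
\begin{itemize}
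\item $t_n$ and $t_{n+1}$ coincide up to depth $n$ \cite[Theorem~4.17]{Dag19};
\item $t_{n+1}$ contains $t_n$ up to depth $n$, and either the limit of the sequence is a proof tree or the number of premises in a rule is bounded \cite[Theorem~4.17, Corollary~4.19]{Dag19};
\item the inference operator is downward continuous \cite[Corollary~4.12]{Dag19}.
\end{itemize}
The most useful statement would have no proviso at all:
\begin{equation}\tag{$\star$}\label{star}
\text{$j$ is derivable iff it has an approximated proof tree of level $n$ for all $n\in\N$.}
\end{equation}
Indeed, \eqref{star} says that the technique for soundness proofs in \cite[Section~5]{Dag19} is complete.
One may hope for it at least when finitely many meta-rules are instantiated with possibly infinite terms, since plain coinduction then satisfies \eqref{star} by compactness~\cite[Chapter~6]{Llo87}.

To see the difficulty, let us take an example from \cite[Section~6.1]{Dag19}.
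A term $\tree(b,l)$ represents a tree with root $b\in\{0,1\}$ and infinite list of direct subtrees $l$.
The judgement $\pz(t)$ states that an infinite path of $0$s starts at the root of $t$.
The thick line marks the coaxiom.
\begin{equation}\label{path0}
\Rule{\isin(t,l)\quad\pz(t)}{\pz(\tree(0,l))}\qquad
\Rule{}{\isin(t,t\cons l)}\qquad
\Rule{\isin(t,l)}{\isin(t,t'\cons l)}\qquad
\CoRule{}{\pz(t)}
\end{equation}
Suppose that the root of $t$ is $0$, that its $i$-th child starts a path of exactly $i$ zeros, and that all other nodes are $1$.
Then $\pz(t)$ is not derivable.
However, it has approximated proof trees of all levels, obtained by choosing children further and further to the right.
So \eqref{star} is false, and the question is which statements can replace it.

In this paper we prove the following results.
\begin{enumerate}
\item The second characterization above holds for \emph{every} inference system, with neither boundedness nor a condition on the limit.
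Containment can moreover be weakened to a recurrence condition on labels (Theorem~\ref{thm:main}) or, for finitary rules, to a compactness condition (Theorem~\ref{thm:tight}).
\item For finitely many meta-rules, the trees can be chosen independently of one another, as long as they obey a common bound $f\colon\N\to\N$ (Theorem~\ref{thm:control}).
This gives a complete technique for soundness proofs that uses only finite trees.
\item Without such a bound, transfinite levels are needed.
The levels below $\omega_1$ always suffice, and for a given $j$ so do those computable from $j$.
Both bounds are optimal, already for~\eqref{path0} (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
\item With auxiliary predicates, finitely many meta-rules and coaxioms define exactly the $\Sigma^1_1$ relations.
Each of them has a definition needing only $\omega+1$ levels, and $\omega$ levels are not always achievable.
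Deciding whether a given definition satisfies \eqref{star} is $\Pi^1_2$-complete (Theorems~\ref{thm:power} and~\ref{thm:pi12}, Proposition~\ref{prop:omega}).
\item For fixed meta-rules, corules are strictly more expressive than coaxioms.
One fresh judgement removes the difference (Theorems~\ref{thm:sep} and~\ref{thm:elim}).
\end{enumerate}
The last two items answer questions on computability, expressive power and corules raised in \cite[Sections~7 and~9]{Dag19}.

Section~\ref{sect:prelim} recalls the framework.
Section~\ref{sect:sequences} deals with arbitrary inference systems and Section~\ref{sect:finite} with finitely specified ones.
Section~\ref{sect:power} is devoted to expressive power and Section~\ref{sect:corules} to corules.
Related work is discussed in Section~\ref{sect:related}, and Section~\ref{sect:conclu} lists some remaining problems.

\section{Inference systems with coaxioms and corules}\label{sect:prelim}

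We follow~\cite{Dag19}, always referring to its corrected version.
Fix a set $\U$ of \emph{judgements}.
An \emph{inference system} $\I$ is a set of \emph{rules} $\frac{\Prem}{c}$, with premises $\Prem\subseteq\U$ and conclusion $c\in\U$.
It is \emph{finitary} if every $\Prem$ is finite.
Its inference operator is
\[
F_\I(X)=\{c \mid \tfrac{\Prem}{c}\in\I \text{ for some }\Prem\subseteq X\}.
\]
The least fixed point of $F_\I$ is denoted by $\Ind(\I)$, and $X$ is \emph{consistent} if $X\subseteq F_\I(X)$.
If $\I$ is finitary, then $F_\I$ preserves unions of increasing sequences.

An \emph{inference system with corules} is a pair $(\I,\Ico)$ of inference systems.
Corules without premises are \emph{coaxioms}.
When the pair is understood, we write
\[
F=F_\I,\qquad \beta=\Ind(\I\cup\Ico),
\]
and we let $\Gen=\Gen(\I,\Ico)$ be the largest subset of $\beta$ that is consistent for $\I$.
This set is a fixed point of $F$ \cite[Sections~3 and~7]{Dag19}, and its elements are called \emph{derivable}.
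We will use the following form of the bounded coinduction principle.

\begin{lem}\label{lem:layers}
If $X_k\subseteq\beta\cap F(X_{k+1})$ for all $k\in\N$, then $X_k\subseteq\Gen$ for all $k\in\N$.
\end{lem}
\begin{proof}
The union of the sets $X_k$ is a consistent subset of $\beta$.
\end{proof}

A \emph{proof tree} in $\I$ is a tree labelled in $\U$ in which siblings have distinct labels, and the label of each node is the conclusion of a rule of $\I$ whose premises are the labels of its children.
We say that this rule is \emph{applied} at the node.
We identify a node with the string of labels leading to it, so that a tree is a set of strings.
The root has depth $0$.
We write $t[n]$ for the set of nodes of depth at most $n$, and $\lab_k(t)$ for the set of labels at depth $k$.

An \emph{approximated proof tree of level $n$} is a well-founded proof tree in $\I\cup\Ico$ in which every rule applied at depth less than $n$ belongs to $\I$.
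All its labels are in $\beta$.
For ordinals $\alpha$ and limit ordinals $\lambda$, set
\[
A_0=\beta,\qquad A_{\alpha+1}=F(A_\alpha),\qquad A_\lambda=\bigcap_{\alpha<\lambda}A_\alpha .
\]
Since $F(\beta)\subseteq\beta$, these sets decrease.
They all contain $\Gen$, and $A_\alpha=\Gen$ exactly when $A_{\alpha+1}=A_\alpha$.
By induction on $n\in\N$, the set $A_n$ consists of the judgements having an approximated proof tree of level $n$ \cite[Theorem~4.10]{Dag19}.
Hence \eqref{star} states that $A_\omega=\Gen$.

\section{Proof sequences for arbitrary systems}\label{sect:sequences}

\subsection{Removing boundedness}
The first two notions below come from \cite[Definition~4.16]{Dag19}.
The third one makes no reference to the shape of the trees.

\begin{defi}
A \emph{proof sequence} for $j$ is a sequence $(t_n)_{n\in\N}$, where $t_n$ is an approximated proof tree of level $n$ with root $j$.
It is
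\begin{enumerate}
\item \emph{strongly approximating} if $t_n[n]=t_{n+1}[n]$ for all $n$;
\item \emph{approximating} if $t_n[n]\subseteq t_{n+1}[n]$ for all $n$;
\item \emph{recurrent} if, for every $k$ and all but finitely many $n$, each element of $\lab_k(t_n)$ belongs to $\lab_k(t_m)$ for infinitely many $m$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:main}
Let $(\I,\Ico)$ be any inference system with corules, and $j\in\U$.
The following are equivalent:
\begin{enumerate}
\item $j\in\Gen$;
\item $j$ has a strongly approximating proof sequence;
\item $j$ has an approximating proof sequence;
\item $j$ has a recurrent proof sequence.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$.
We recall the construction in~\cite{Dag19}.
For each $c\in\Gen$, choose a well-founded proof tree $t_{c,0}$ for $c$ in $\I\cup\Ico$, and a rule $\frac{\Prem_c}{c}\in\I$ with $\Prem_c\subseteq\Gen$.
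Let $t_{c,n+1}$ have root $c$ and direct subtrees $t_{p,n}$, for $p\in\Prem_c$.
By induction on $n$, the tree $t_{c,n}$ has level $n$ and $t_{c,n}[n]=t_{c,n+1}[n]$.

$2\Rightarrow3$ is immediate.

$3\Rightarrow4$.
For $n\ge k$ we have $\lab_k(t_n)\subseteq\lab_k(t_{n+1})$.

$4\Rightarrow1$.
Let $X_k$ be the set of judgements that belong to $\lab_k(t_n)$ for infinitely many $n$.
Then $j\in X_0$ and $X_k\subseteq\beta$.
Take $c\in X_k$.
By recurrence, $\lab_{k+1}(t_n)\subseteq X_{k+1}$ for all large $n$.
Choose such an $n$ with $n>k$ and $c\in\lab_k(t_n)$.
Since $k<n$, the rule applied at a node of $t_n$ of depth $k$ labelled by $c$ belongs to $\I$.
Its premises lie in $\lab_{k+1}(t_n)\subseteq X_{k+1}$, so $c\in F(X_{k+1})$.
We conclude by Lemma~\ref{lem:layers}.
\end{proof}

The \emph{limit} of an approximating proof sequence is the tree $\bigcup_n t_n[n]$.
In~\cite{Dag19}, boundedness serves to show that the limit is a proof tree.
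This may really fail.
Take $\U=\N\cup\{c\}$, with an axiom for each number and the rules $\frac{\{0,\dots,n\}}{c}$.
The proof trees for $c$ form an approximating sequence, and the root of its limit has infinitely many children.
The next result replaces the sufficient condition of \cite[Proposition~4.18]{Dag19} by an exact one.

\begin{prop}\label{prop:limit}
The following are equivalent:
\begin{enumerate}
\item the limit of every approximating proof sequence is a proof tree in $\I$;
\item whenever $P_0\subseteq P_1\subseteq\dots\subseteq\Gen$ and $\frac{P_n}{c}\in\I$ for all $n$, we have $\frac{\bigcup_nP_n}{c}\in\I$.
\end{enumerate}
\end{prop}
\begin{proof}
$2\Rightarrow1$.
Consider a node of the limit, with depth $k$ and label $c$.
It belongs to $t_n$ for all $n\ge N$, for some $N>k$.
For $n\ge N$, let $P_n$ be the set of labels of its children in $t_n$.
These sets increase, and $\frac{P_n}{c}\in\I$.
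With the notation of the previous proof, $P_n\subseteq X_{k+1}\subseteq\Gen$.
The children of the node in the limit are labelled by $\bigcup_{n\ge N}P_n$, so condition 2 applies.

$1\Rightarrow2$.
Since $\Gen$ is a fixed point, $c\in\Gen$.
Using the trees $t_{p,n}$ of the previous proof, set $u_0=t_{c,0}$, and let $u_{n+1}$ have root $c$ and direct subtrees $t_{p,n}$, for $p\in P_n$.
This is an approximating proof sequence, and the children of the root of its limit are labelled by $\bigcup_nP_n$.
\end{proof}

\subsection{Tight proof sequences}
In a recurrent sequence, judgements have to reappear.
For finitary systems it is enough that the rules used at each depth stay in a compact set.
A \emph{presentation} of $\frac{\Prem}{c}$ is a tuple $(c,p_1,\dots,p_r)$ with $\Prem=\{p_1,\dots,p_r\}$.
When $\U$ is a topological space, tuples range over the disjoint sum of the spaces $\U^{1+r}$.

\begin{defi}
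A proof sequence $(t_n)_{n\in\N}$ is \emph{tight} if for each $k$ there is a compact set $K_k$ of presentations of rules of $\I$ with conclusion in $\beta$ such that, for all $n>k$, every rule applied at depth $k$ in $t_n$ has a presentation in $K_k$.
\end{defi}

\begin{thm}\label{thm:tight}
Let $\I$ be finitary, and give $\U$ any Hausdorff topology.
Then $j\in\Gen$ iff $j$ has a tight proof sequence.
\end{thm}
\begin{proof}
In a strongly approximating sequence, the same finitely many rules are applied at depth $k$ in all $t_n$ with $n>k$.
Such a sequence is therefore tight, and Theorem~\ref{thm:main} gives one direction.

Conversely, let $(t_n)_{n\in\N}$ be tight.
Let $C_{k,0}$ be the set of conclusions of tuples in $K_k$, and let $C_{k,n+1}$ be the set of conclusions of those tuples in $K_k$ whose premises all lie in $C_{k+1,n}$.
By induction on $n$, simultaneously for all $k$, the set $C_{k,n}$ is compact, contains $C_{k,n+1}$, and contains $\lab_k(t_{k+n+1})$.
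Set $X_k=\bigcap_nC_{k,n}$.
Then $j\in X_0$ and $X_k\subseteq\beta$.

Take $c\in X_k$.
For each $n$, the tuples in $K_k$ with conclusion $c$ and premises in $C_{k+1,n}$ form a non-empty closed subset of $K_k$.
These subsets decrease, so they have a common element.
Hence $c\in F(X_{k+1})$, and Lemma~\ref{lem:layers} applies.
\end{proof}

\section{Approximating finite specifications}\label{sect:finite}

\subsection{A digression on infinite terms}
Fix finitely many function symbols (at least one) and finitely many predicate symbols.
Let $\TT$ be the set of finite and infinite ground terms, and let $\U$ be the set of ground atoms over $\TT$.
A \emph{meta-rule} has finitely many premises and a conclusion, which are finite atoms with variables.
It stands for all its instances over $\TT$.
A \emph{finite specification} is an inference system with corules given by finitely many meta-rules and meta-corules.
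These are the logic programs with coclauses of~\cite{DAZ20}, and \eqref{path0} is an example.

We write $x\cut n$ for the part of a term or atom $x$ at depth less than $n$, and $f\cut n$ for $(f(0),\dots,f(n-1))$.
Basic open sets are obtained by fixing $x\cut n$.
This makes $\TT$ and $\U$ compact metrizable spaces.
A set is $\Pi^0_1$ if its complement is a recursively enumerable union of basic open sets.
A relation $R\subseteq\TT^d$ is $\Sigma^1_1$ if it is the projection of a $\Pi^0_1$ subset of $\TT^d\times\N^\N$.
Equivalently, for some decidable $Q$,
\begin{equation}\label{kleene}
\bar x\in R\iff\exists f\in\N^\N\ \forall n\ \ Q(\bar x\cut n,f\cut n).
\end{equation}

An \emph{index tree} is a non-empty prefix-closed set $S\subseteq\N^*$.
If it has no infinite branch, its rank function is $\rho(\sigma)=\sup\{\rho(\sigma m)+1\mid\sigma m\in S\}$, and its rank is $\rho(\varepsilon)$.
For an oracle $x$, let $\omega_1^x$ be the least ordinal that is not computable from $x$.
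A well-founded index tree computable from $x$ has rank less than $\omega_1^x$, and these ranks are unbounded in $\omega_1^x$~\cite[Chapter~16]{Rog67}.
The ordinals $\omega_1^x$ are countable and unbounded in $\omega_1$.

For a finite atom $a$ and a finite set $E$ of equations between finite terms, let $[a\mid E]$ be the set of instances of $a$ under ground solutions of $E$.
We call finite unions of such sets \emph{equational}.

\begin{lem}\label{lem:eq}
In a finite specification, $\emptyset$ and $\U$ are equational, and equational sets are effectively closed under $\cap$, $F$ and $F_{\I\cup\Ico}$.
Each equational set is compact and $\Pi^0_1$, uniformly in its description.
\end{lem}
\begin{proof}
For intersections, distribute over the unions, rename variables apart, and equate the arguments of atoms having the same predicate symbol.
For the operators, take a meta-rule, choose a component $[a_i\mid E_i]$ of the given set for each premise, and equate that premise with $a_i$ in the same way.
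There are finitely many such choices.

The set $[a\mid E]$ is a continuous image of a closed subset of a finite power of $\TT$, hence compact.
By K\"onig's lemma, $j\notin[a\mid E]$ iff, for some $n$, no assignment of terms truncated at depth $n$ both satisfies $E$ and matches $a$ with $j$ below that depth.
For each $n$, this is decidable from $j\cut n$.
\end{proof}

\subsection{Controlled proof trees}
Fix a finite specification, and set $B_m=F_{\I\cup\Ico}^m(\emptyset)$.
Thus $B_m$ consists of the judgements having a proof tree in $\I\cup\Ico$ with at most $m$ nodes on each branch.
These sets are equational, they increase, and their union is $\beta$.

\begin{defi}
Let $f\colon\N\to\N$.
An approximated proof tree $t$ of level $n$ is \emph{$f$-controlled} if $\lab_k(t)\subseteq B_{f(k)}$ for all $k<n$.
\end{defi}

For $\sigma\in\N^*$, define monotone operators by
\[
\Phi_\varepsilon(X)=X,\qquad \Phi_{m\sigma}(X)=B_m\cap F(\Phi_\sigma(X)).
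\]
An induction on length shows that $\Phi_\sigma$ preserves unions of increasing sequences, that
\begin{equation}\label{snoc}
\Phi_{\sigma m}(X)=\Phi_\sigma(B_m\cap F(X)),
\end{equation}
and that $j\in\Phi_{f\cut n}(\beta)$ iff $j$ has an $f$-controlled approximated proof tree of level $n$.
From~\eqref{snoc} we get
\begin{equation}\label{sandwich}
\Phi_{\sigma m}(\U)\subseteq\Phi_\sigma(\beta)\subseteq\Phi_\sigma(\U).
\end{equation}
Hence $S_j=\{\sigma\mid j\in\Phi_\sigma(\U)\}$ is an index tree.
By Lemma~\ref{lem:eq}, the relation $\sigma\in S_j$ is $\Pi^0_1$.

\begin{thm}\label{thm:control}
For a finite specification and $j\in\U$, the following are equivalent:
\begin{enumerate}
\item $j\in\Gen$;
\item for some $f$, the judgement $j$ has an $f$-controlled approximated proof tree of level $n$ for all $n\in\N$;
\item $S_j$ has an infinite branch.
\end{enumerate}
\end{thm}
\begin{proof}
$1\Rightarrow2$.
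Take a strongly approximating proof sequence.
The sets $\lab_k(t_n)$ with $n\ge k$ all equal one finite subset of $\beta$.
Choose $f(k)$ so that $B_{f(k)}$ contains it.

$2\Rightarrow1$.
Let $K_k$ be the set of instances $(c,p_1,\dots,p_r)$ of the meta-rules of $\I$ with $c\in B_{f(k)}$.
The instances of a meta-rule form a continuous image of a power of $\TT$, and $B_{f(k)}$ is compact.
So $K_k$ is compact.
The given trees thus form a tight sequence, and Theorem~\ref{thm:tight} applies.

$2\Leftrightarrow3$ follows from~\eqref{sandwich}.
\end{proof}

We obtain a technique for soundness proofs that is complete.

\begin{cor}
For a finite specification and $\mathcal S\subseteq\U$, we have $\Gen\subseteq\mathcal S$ iff, for every $j\notin\mathcal S$ and every $f$, there is $n$ such that $j$ has no $f$-controlled approximated proof tree of level $n$.
\end{cor}

For instance, consider the tree $t$ of Section~\ref{sect:intro}.
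From level $2$ on, the $\isin$ premise at depth $1$ must lie in $B_{f(1)}$, so only the first $f(1)$ children of the root can be chosen.
Their paths of zeros have bounded length.
Hence $\pz(t)$ has no $f$-controlled tree of sufficiently high level.

\subsection{How many levels are needed}
We now drop the control function and allow transfinite levels instead.

\begin{thm}\label{thm:upper}
For a finite specification, $j\in\Gen$ iff $j\in A_\alpha$ for all $\alpha<\omega_1^j$.
In particular, $\Gen=A_{\omega_1}$.
\end{thm}
\begin{proof}
Only the implication from right to left needs a proof.
Suppose $j\notin\Gen$.
By Theorem~\ref{thm:control}, $S_j$ has a rank function $\rho$.
We show by induction on $\alpha$ that, for all $\sigma$,
\[
j\in\Phi_\sigma(A_\alpha)\quad\text{implies}\quad\sigma\in S_j\text{ and }\rho(\sigma)\ge\alpha .
\]
The first conclusion holds by monotonicity.
For the second, let $\delta<\alpha$.
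Then
\[
A_\alpha\subseteq A_{\delta+1}=\beta\cap F(A_\delta)=\bigcup_m\,(B_m\cap F(A_\delta)),
\]
and the union is increasing.
By~\eqref{snoc}, $j\in\Phi_{\sigma m}(A_\delta)$ for some $m$.
The induction hypothesis gives $\rho(\sigma)>\rho(\sigma m)\ge\delta$, as required.
Taking $\sigma=\varepsilon$, we get $j\notin A_{\rho(\varepsilon)+1}$.

It remains to bound $\rho(\varepsilon)$.
The complement of $S_j$ can be enumerated with oracle $j$.
Let $S'$ consist of the strings $\sigma$ none of whose prefixes is enumerated within $|\sigma|$ steps.
This index tree is computable from $j$, contains $S_j$, and has the same infinite branches, namely none.
Hence $\rho(\varepsilon)+1<\omega_1^j$.
\end{proof}

\begin{thm}\label{thm:lower}
In the specification~\eqref{path0}, for every oracle $x$ and every $\alpha<\omega_1^x$, there is a judgement computable from $x$ in $A_\alpha\setminus\Gen$.
In particular, $A_\alpha\ne\Gen$ for every countable $\alpha$.
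\end{thm}
\begin{proof}
The $\isin$ judgements in $\beta$ are those $\isin(t,l)$ where $t$ is an entry of $l$.
They form a consistent set, so they are also exactly the $\isin$ judgements in $\Gen$ and in every $A_\delta$.

Take a well-founded index tree $S$, computable from $x$, with $\rho(\varepsilon)\ge\alpha$.
For $\sigma\in\N^*$, define
\[
t_\sigma=\tree(b_\sigma,\ t_{\sigma0}\cons t_{\sigma1}\cons\cdots),
\]
where $b_\sigma=0$ if $\sigma\in S$ and $b_\sigma=1$ otherwise.
The term $t_\varepsilon$ is computable from $x$.
If $\pz(t_\sigma)\in\Gen$, then $\sigma\in S$ and $\pz(t_{\sigma i})\in\Gen$ for some $i$.
Since $S$ has no infinite branch, $\pz(t_\varepsilon)\notin\Gen$.

We show by induction on $\delta$ that $\sigma\in S$ and $\rho(\sigma)\ge\delta$ imply $\pz(t_\sigma)\in A_\delta$.
The coaxiom gives the case $\delta=0$, and the limit case is immediate.
If $\rho(\sigma)\ge\delta+1$, then $\rho(\sigma i)\ge\delta$ for some $\sigma i\in S$.
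So $\pz(t_{\sigma i})\in A_\delta$, and the first meta-rule gives $\pz(t_\sigma)\in A_{\delta+1}$.
Hence $\pz(t_\varepsilon)\in A_\alpha$.
\end{proof}

The bound $\omega_1$ survives the addition of Borel side conditions and of non-compact data, such as lists of integers.
This is in line with the general theory of Cenzer and Mauldin~\cite{CM80}; we include a direct argument.

\begin{prop}\label{prop:analytic}
Let $\U$ be a Polish space, and let $\I$ and $\Ico$ be finitary systems whose sets of presentations are analytic.
Then $\Gen=A_{\omega_1}$.
\end{prop}
\begin{proof}
The operator $F_{\I\cup\Ico}$ preserves analytic sets, so $\beta$ is analytic.
For finite tuples $u,v$ of judgements, write $v\prec u$ if all entries of $v$ are in $\beta$ and each entry of $u$ is the conclusion of a rule of $\I$ whose premises are entries of $v$.
Fix $j\in\beta\setminus\Gen$, and restrict $\prec$ to the tuples reachable from $(j)$ by descending steps.
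This relation is analytic, and it is well-founded by Lemma~\ref{lem:layers}.
By the Kunen--Martin theorem, a well-founded analytic relation on a Polish space has countable rank~\cite[Theorem~31.1]{Kec95}.

If all entries of $u$ are in $A_\alpha$ and $\delta<\alpha$, then there is $v\prec u$ with all entries in $A_\delta$.
By induction on $\alpha$, a reachable tuple with entries in $A_\alpha$ therefore has rank at least $\alpha$.
So $j\notin A_\alpha$ for some countable $\alpha$.
\end{proof}

\section{Expressive power}\label{sect:power}

The failure of~\eqref{star} might be blamed on a poor choice of rules.
To settle this point, we determine which relations can be defined at all.
In this section the function symbols include a constant $0$, a unary $s$ and a binary $\cons$, and we identify numbers with numerals.
A finite specification, with any predicate symbols, \emph{defines} $R\subseteq\TT^d$ if $R=\{\bar x\mid r(\bar x)\in\Gen\}$ for one of its predicates $r$.

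\subsection{The definable relations}
We use the computational completeness of definite clauses \cite{SS82}, \cite[Section~9]{Llo87}.
From an algorithm deciding $W\subseteq\N^k$, one can compute finitely many meta-rules over $0$ and $s$ whose inductive interpretation over numerals defines $W$.
This remains true over $\TT$ if we add the premise $\mathit{nat}(z)$ for each variable $z$ of each meta-rule, where $\mathit{nat}$ is defined by $\frac{}{\mathit{nat}(0)}$ and $\frac{\mathit{nat}(z)}{\mathit{nat}(s(z))}$.
Indeed, finite proof trees can then instantiate variables only by numerals.

\begin{thm}\label{thm:power}
For $R\subseteq\TT^d$, the following are equivalent:
\begin{enumerate}
\item $R$ is defined by a finite specification;
\item $R$ is $\Sigma^1_1$;
\item $R$ is defined by a finite specification with $\Gen=A_{\omega+1}$ whose only meta-corule is a meta-coaxiom.
\end{enumerate}
\end{thm}
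\begin{proof}
$3\Rightarrow1$ is trivial.

$1\Rightarrow2$.
By Theorem~\ref{thm:control}, $\bar x\in R$ iff $\exists f\,\forall n\ f\cut n\in S_{r(\bar x)}$.
The condition on $(\bar x,f)$ is $\Pi^0_1$.

$2\Rightarrow3$.
Take $Q$ as in~\eqref{kleene}.
For $m\in\N$ and $\tau\in\N^*$, say that $\bar x$ \emph{passes} $m\tau$ if either $|\tau|\le m$, or $Q(\bar x\cut k,\tau\cut k)$ holds for all $k\le|\tau|$.
This has two consequences:
\begin{itemize}
\item[(a)] $\bar x\in R$ iff, for some $f$, $\bar x$ passes $f\cut n$ for all $n\ge1$;
\item[(b)] for each $n$, every $\bar x$ passes all non-empty prefixes of the string of $n$ copies of $n$.
\end{itemize}

We first define some auxiliary predicates inductively.
Fix a standard numerical coding $\langle-\rangle$ of finite sequences, and number the function symbols.
Code truncations by $[x]_0=0$ and $[g(x_1,\dots,x_a)]_{n+1}=\langle\#g,[x_1]_n,\dots,[x_a]_n\rangle$.
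The following relations on numbers are decidable, hence inductively definable:
\begin{itemize}
\item $\mathit{snoc}(u,m,v)$: $u=\langle\sigma\rangle$ and $v=\langle\sigma m\rangle$ for some $\sigma$;
\item $\mathit{len}(v,n)$: $v$ codes a string of length $n$;
\item $\mathit{code}_g(c_1,\dots,c_a,c)$: $c=\langle\#g,c_1,\dots,c_a\rangle$;
\item $\mathit{ok}(c_1,\dots,c_d,v)$: $v=\langle\sigma\rangle$ with $\sigma\neq\varepsilon$, and the $c_i$ code the truncations at depth $|\sigma|$ of a tuple that passes $\sigma$.
\end{itemize}
Add the following meta-rules, with one copy of the second for each function symbol $g$:
\[
\Rule{}{\mathit{cut}(x,0,0)}\qquad
\Rule{\mathit{nat}(n)\quad\mathit{cut}(x_1,n,c_1)\ \cdots\ \mathit{cut}(x_a,n,c_a)\quad\mathit{code}_g(c_1,\dots,c_a,c)}{\mathit{cut}(g(x_1,\dots,x_a),s(n),c)}
\]
\[
\Rule{\mathit{len}(v,n)\quad\mathit{cut}(x_1,n,c_1)\ \cdots\ \mathit{cut}(x_d,n,c_d)\quad\mathit{ok}(c_1,\dots,c_d,v)}{\mathit{test}(\bar x,v)}
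\]
Let $M$ be the inductive interpretation of all meta-rules introduced so far.
Then $\mathit{cut}(x,n,c)\in M$ iff $n$ is a numeral and $c=[x]_n$.
Hence $\mathit{test}(\bar x,v)\in M$ iff $v$ codes a non-empty string that $\bar x$ passes.
We complete the specification by
\[
\Rule{\mathit{snoc}(u,m,v)\quad\mathit{test}(\bar x,v)\quad\go(\bar x,v,y)}{\go(\bar x,u,m\cons y)}\qquad
\Rule{\go(\bar x,\langle\varepsilon\rangle,y)}{r(\bar x)}\qquad
\CoRule{}{\go(\bar x,u,y)}
\]

The set $\beta$ consists of $M$ and of all $\go$ and $r$ judgements.
The auxiliary predicates do not depend on $\go$ or $r$, and $M$ is a fixed point of their rules.
So the auxiliary part of every $A_\alpha$ is $M$.
By induction on $n\ge1$, we have $\go(\bar x,u,y)\in A_n$ iff $u=\langle\sigma\rangle$ for some $\sigma$, the term $y$ has the form $m_1\cons\cdots\cons m_n\cons y'$ with numerals $m_i$, and $\bar x$ passes $\sigma m_1\cdots m_i$ for $1\le i\le n$.

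Consequently, $\go(\bar x,u,y)\in A_\omega$ iff $u=\langle\sigma\rangle$ for some $\sigma$ and $y$ is an infinite list of numerals such that $\bar x$ passes all proper extensions of $\sigma$ along $y$.
These judgements form, together with $M$, a consistent set.
Thus $A_\omega$ and $A_{\omega+1}$ have the same $\go$ judgements.
As $r$ occurs in no premise, $A_{\omega+2}=A_{\omega+1}$, that is, $\Gen=A_{\omega+1}$.
Finally, by (a), $r(\bar x)\in A_{\omega+1}$ iff $\bar x\in R$.
\end{proof}

\begin{cor}
There is a finite specification with one meta-coaxiom whose set of derivable finite atoms is $\Sigma^1_1$-complete.
In it, the function $f$ of Theorem~\ref{thm:control} cannot always be chosen computable, even when $j$ is finite.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:power} to a $\Sigma^1_1$-complete set of numerals; the upper bound follows from Theorem~\ref{thm:control}.
If a computable $f$ always existed, then a finite $j$ would be derivable iff $S_j$ has a computable infinite branch.
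This condition is arithmetical.
\end{proof}

\subsection{When finite levels are enough}
In Theorem~\ref{thm:power}, $\omega+1$ cannot be lowered to $\omega$.
A simple temporal property already shows this.
We use the unification theorem for regular trees~\cite{Cou83}: the ground solutions of a solvable finite set of equations are the ground instances of one substitution by terms having finitely many distinct subterms.

\begin{prop}\label{prop:omega}
Let $R$ be the set of infinite lists over $\{0,1,2\}$ with finitely many entries $0$.
Then $R$ is definable, but no finite specification defining it satisfies~\eqref{star}.
\end{prop}
\begin{proof}
The set $R$ is $\Sigma^1_1$, hence definable.
Let any finite specification define it by $r$.
Fix $n$, and let $w\in R$ be a list that is not ultimately periodic.
Since $r(w)\in A_n=\bigcup_mF^n(B_m)$, Lemma~\ref{lem:eq} gives a set $[a\mid E]\subseteq A_n$ containing $r(w)$.
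By the unification theorem, this set consists of the ground instances of some $r(\tau)$, where $\tau$ has finitely many distinct subterms.

Follow the successive tails of $\tau$.
Since $w$ is an instance of $\tau$, each of them is a variable or has root $\cons$.
If no variable were reached, two tails would coincide, and $w$ would be ultimately periodic.
So $\tau=h_1\cons\cdots\cons h_k\cons y$ with $y$ a variable.
This variable does not occur in any $h_i$, because in $w$ it stands for an infinite term, whereas $h_i$ stands for a finite one.
Hence $r(w')\in A_n$ for every list $w'$ having the same first $k$ entries as $w$.

The lists $w$ considered are dense in $\{0,1,2\}^\N$.
So $\{w'\mid r(w')\in A_n\}$ contains a dense open subset of this space, for every $n$.
The lists with infinitely many $0$s form a dense $G_\delta$ set.
By the Baire category theorem, one of them satisfies $r(w')\in A_\omega$, although $w'\notin R$.
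\end{proof}

Nor is there an effective criterion singling out the specifications that satisfy~\eqref{star}.

\begin{thm}\label{thm:pi12}
The set of finite specifications satisfying~\eqref{star} is $\Pi^1_2$-complete, even when restricted to those with a single meta-coaxiom and no other corules.
\end{thm}
\begin{proof}
Property~\eqref{star} says that, for every $j$, if $\forall n\,\exists m\ j\in F^n(B_m)$, then $S_j$ has an infinite branch.
By Lemma~\ref{lem:eq}, this is $\Pi^1_2$.

For hardness, consider the specification built from $Q$ in the proof of Theorem~\ref{thm:power}.
It is computable from an algorithm for $Q$.
By property (b) there, $A_\omega$ contains all judgements $r(\bar x)$, and it agrees with $\Gen$ on the other predicates.
So \eqref{star} holds iff $R=\TT^d$.

Every $\Pi^1_2$ set $Z\subseteq\N$ has the form $\{e\mid\forall g\in2^\N\ (e,g)\in Y\}$, with $Y$ a $\Sigma^1_1$ set.
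For $x\in\TT$, let $g_x(i)=1$ iff $x$ has the form $x_0\cons\cdots\cons x_i\cons y$ with $x_i=0$.
The map $x\mapsto g_x$ is computable and onto $2^\N$.
Hence $R_e=\{x\mid(e,g_x)\in Y\}$ is $\Sigma^1_1$ uniformly in $e$, and $e\in Z$ iff $R_e=\TT$.
\end{proof}

\section{From corules back to coaxioms}\label{sect:corules}

Every fixed point of $F$ is generated by some set of coaxioms, namely itself.
For this reason, \cite[Section~7]{Dag19} suggests comparing corules and coaxioms at the level of finitely many meta-rules.
The outcome depends on whether the rules are kept fixed.

\begin{thm}\label{thm:sep}
There is a finite specification $(\I,\Ico)$ such that no finite set of meta-coaxioms generates the fixed point $\Gen(\I,\Ico)$ from $\I$.
\end{thm}
\begin{proof}
Take three unary function symbols $a,b,c$ and no others, so that terms are infinite words.
Consider
\[
\Rule{p(x)}{p(ax)}\qquad\Rule{p(x)}{p(bx)}\qquad\Rule{p(x)}{p(cx)}\qquad
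\CoRule{}{p(abx)}\qquad\CoRule{p(ax)}{p(acx)}
\]
Then $p(w)\in\beta$ iff $w$ has a factor in $ac^*b$.
Moreover, $p(w)\in\Gen$ iff $p(w')\in\beta$ for all suffixes $w'$ of $w$.
This means that both $a$ and $b$ occur infinitely often in $w$.

A finite set of meta-coaxioms has the form $\{p(ux)\mid u\in W\}$, where $W$ is a finite set of finite words.
In the same way, it generates the words containing infinitely many occurrences of factors from $W$.
Suppose that the two fixed points coincide, and let $\ell$ bound the lengths of the words in $W$.
Then some $u\in W$ occurs in $(ac^\ell bc^\ell)^\omega$.
It contains at most one letter other than $c$, so it occurs infinitely often in $(ac^\ell)^\omega$ or in $(bc^\ell)^\omega$.
Neither of these words contains both $a$ and $b$, a contradiction.
\end{proof}

\begin{thm}\label{thm:elim}
Let $(\I,\Ico)$ be any inference system with corules, and let $\diamond\notin\U$.
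On $\U\cup\{\diamond\}$, set
\[
\I'=\I\cup\Bigl\{\tfrac{\Prem\cup\{\diamond\}}{c}\Bigm|\tfrac{\Prem}{c}\in\Ico\Bigr\}.
\]
Then $\I'$ with the single coaxiom $\diamond$ generates exactly $\Gen(\I,\Ico)$.
If $(\I,\Ico)$ is a finite specification, so is the new system.
\end{thm}
\begin{proof}
When $\diamond$ is an axiom, the added premise is always available.
So the inductive bound of the new system is $\beta\cup\{\diamond\}$.
No rule of $\I'$ has conclusion $\diamond$, hence no set consistent for $\I'$ contains $\diamond$.
On sets without $\diamond$, the operators $F_{\I'}$ and $F_\I$ agree.
Therefore the subsets of $\beta\cup\{\diamond\}$ consistent for $\I'$ are the subsets of $\beta$ consistent for $\I$.
For the last claim, take $\diamond$ to be a new nullary predicate.
\end{proof}

\section{Related work}\label{sect:related}

The closest work is~\cite{Dag19}, which builds on~\cite{ADZ17}.
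We take from it the notions of proof sequence, the implication $1\Rightarrow2$ of Theorem~\ref{thm:main}, and example~\eqref{path0}.
Its superseded first version appears to have asserted the equivalence of conditions 1--3 without boundedness, so we claim no credit for guessing that statement.
The corrected version proves it for bounded systems, through the limit tree.
Proposition~\ref{prop:limit} shows exactly how far that route can go.

Later work on corules includes regular derivations~\cite{Dag21}, a resolution procedure that is complete for them~\cite{DAZ20}, and an Agda library~\cite{CDZ21}.
We are not aware of an earlier determination of the number of levels, or of the definable relations, for the full semantics of finite specifications.

Over \emph{finite} terms, Blair~\cite{Bla82} showed that the greatest fixed point of a logic program can be $\Sigma^1_1$-complete, and that its closure ordinal can be the least non-computable ordinal.
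Bagai, Bezem and van Emden~\cite{BBE90} related such ordinals to orders of vertices in graphs, an idea that also underlies Theorem~\ref{thm:lower}.
Over possibly infinite terms, compactness brings the closure ordinal of plain coinduction down to $\omega$~\cite[Chapter~6]{Llo87}.
Theorem~\ref{thm:control} extends this fact, since $f$ can be taken constant when every judgement is a coaxiom.
Our lower bounds show that one meta-coaxiom is enough to lose it.
Computational limits of coinductive logic programming without coaxioms are studied by Ancona and Dovier~\cite{AD15}.

The sets $\Phi_\sigma(\U)$ form a Suslin scheme, and bounding an iteration by the rank of a tree is a classical method of descriptive set theory~\cite{Kec95}.
Closure at $\omega_1$ for monotone coanalytic operators is due to Cenzer and Mauldin~\cite{CM80}.
Our contribution on this point is the explicit scheme, its reading in terms of approximated proof trees, and the matching lower bound.

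Finally, the specification in Theorem~\ref{thm:power} consists of a coinductive layer on top of an inductive one.
Thus, with auxiliary predicates, every relation definable by corules is also definable by a stratified program in the sense of Simon et al.~\cite{SBMG07}.

\section{Conclusions}\label{sect:conclu}

Approximating proof sequences characterize derivability in every inference system with corules.
The stronger statement~\eqref{star} is false.
For finite specifications it becomes true after adding a control function, or after passing to all countable levels, and no countable bound on the levels works in general.
Redesigning the rules brings the bound down to $\omega+1$ and no further.

\subsubsection*{Further work}
Theorem~\ref{thm:sep} keeps the rules fixed, while Theorem~\ref{thm:elim} adds a judgement.
We leave open the intermediate question: can corules always be eliminated from a finite specification by changing the rules, but not the signature?
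Moreover, Theorem~\ref{thm:pi12} rules out an effective exact criterion for~\eqref{star}, but it leaves room for useful syntactic sufficient conditions.

\end{document}
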